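\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Sharp mass bounds for stars in brane-worlds with arbitrary extrinsic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study static perfect-fluid stars in the brane-world model without mirror symmetry or junction conditions, allowing an arbitrary static, spherically symmetric solution of the Codazzi equation. The general uniform-density solution is obtained in closed form. If the mean density does not increase outward and the angular and temporal principal curvatures satisfy $r|k_\theta-k_t|\le b$ with $b\ge1$, we prove that $3GM/R-1\le b\sqrt{1-2GM/R}$, and we show that this is optimal for every $b$. Buchdahl's value $4/9$ therefore survives without correction up to $b=1$, while for large $b$ regular stars with a Schwarzschild exterior come arbitrarily close to their horizon. A refinement gives the maximum mass for the exterior that has been proposed to explain galaxy rotation curves. A second optimal bound holds for any non-negative density. Finally, we determine all homogeneous collapsing dust clouds that have a static exterior.
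\vspace{5mm}\\
PACS numbers: 04.50.-h, 04.20.Jb, 04.40.Dg
\end{abstract}

\section{Introduction}

In brane-world theories the observed universe is a four-dimensional hypersurface which carries the matter fields and lies in a higher-dimensional bulk \cite{ADD,RS}. Most models impose a mirror symmetry and a junction condition, which make the extrinsic curvature of the brane an algebraic function of the matter content. Maia, Monte and co-workers proposed to drop both assumptions \cite{Maia}. For a bulk of constant curvature the extrinsic curvature then obeys the Codazzi equation, and it enters the Einstein equations through a conserved tensor $Q_{\mu\nu}$. This tensor provides a geometric form of dark energy, and models of this kind continue to be compared with cosmological data \cite{Capistrano}. Static vacuum solutions were found in \cite{HRS} and studied further in \cite{Sakalli}. They include the Schwarzschild--de Sitter metric and a metric with a term linear in the radius, which was put forward as an explanation of galaxy rotation curves.

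A basic question in any theory of gravity is how compact a static star can be. In general relativity Buchdahl \cite{Buchdahl} showed that $GM/R<4/9$ for a perfect fluid whose density does not increase outward, and Bondi \cite{Bondi} found that the limit becomes $6\sqrt2-8$ if the density is only non-negative. Sharp bounds for anisotropic matter were proved in \cite{Andreasson,KS}, and a cosmological constant was included in \cite{Mak,Boehmer,AB}; see \cite{BDD} for a recent account. For uniform-density stars on a Randall--Sundrum brane the limit is lowered \cite{GM}. Burikham, Harko and Lake \cite{BHL} gave bounds for a general modification of the Einstein equations. They assume that the effective mean density decreases outward, and that the effective anisotropy is non-negative and obeys a monotonicity condition.

Stars in the model without junction conditions were studied by Heydari-Fard and Sepangi \cite{HS}. These authors took the radial principal curvature to be a constant $\alpha$, which leaves two integration constants $\beta$ and $c$, and found uniform-density interiors with $c=0$. In the subcase $\beta=c=0$ they derived the bound
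\begin{equation}\label{old}
\frac{GM}{R}<\frac19\left(2+\sqrt{4-9\alpha^2R^2}\right).
\end{equation}
In this subcase $Q_{\mu\nu}$ is just a cosmological constant $\Lambda=3\alpha^2$, and (\ref{old}) is the bound of general relativity \cite{Mak,Boehmer}. To our knowledge, no sharp bound is available when the extrinsic curvature is not a multiple of the metric, which is the case in which the model differs from general relativity.

The collapse of homogeneous dust \cite{OS} also distinguishes between brane-world models. In the Randall--Sundrum setting the exterior cannot be static \cite{BGM}. In \cite{HS} a static exterior was shown to be possible without junction conditions, but again only the case $\beta=c=0$ was obtained.

In this paper we remove the assumptions of uniform density and constant radial curvature. We first find all uniform-density stars. We then derive a first-order law from which the radial curvature drops out, and use it to prove our main result, the bound (\ref{main}), which is optimal for every value of its parameter. The same law gives the refinement (\ref{refined}), which contains (\ref{old}) as a special case, and the bound (\ref{bondi}) for arbitrary density profiles. Lastly we give a necessary and sufficient condition for a collapsing cloud to have a static exterior.

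\section{Field equations and matching conditions}

The equations on the brane are \cite{Maia,HRS,HS}
\begin{equation}\label{field}
G_{\mu\nu}=\kappa\tau_{\mu\nu}-\lambda g_{\mu\nu}+Q_{\mu\nu},\qquad
\nabla_\gamma K_{\mu\nu}-\nabla_\nu K_{\mu\gamma}=0,
\end{equation}
where $\kappa=8\pi G$, $K_{\mu\nu}$ is the extrinsic curvature, $K$ is its trace and\footnote{This is the sign in \cite{HRS}, and it is the one that gives the components of $Q_{\mu\nu}$ and the field equations used in \cite{HS}. The covariant definition is printed there with the opposite overall sign.}
\begin{equation}
Q_{\mu\nu}=KK_{\mu\nu}-K_{\mu\rho}K^\rho{}_\nu+\tfrac12\left(K_{\alpha\beta}K^{\alpha\beta}-K^2\right)g_{\mu\nu}.
\end{equation}
As in \cite{HS}, we take (\ref{field}) as the definition of the model. The uncontracted Gauss equation is not imposed and no five-dimensional metric is constructed. The Codazzi equation implies $\nabla^\mu Q_{\mu\nu}=0$, so that the matter tensor $\tau_{\mu\nu}$ is conserved by itself. The matter is a perfect fluid of density $\rho$ and pressure $p$. We set $\lambda=0$; it can be restored by the replacements $\rho\to\rho+\lambda/\kappa$ and $p\to p-\lambda/\kappa$.

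Consider the metric
\begin{equation}\label{metric}
ds^2=-N(r)^2dt^2+\frac{dr^2}{f(r)}+r^2d\Omega^2
\end{equation}
and a time-independent, spherically symmetric $K_{\mu\nu}$. The $(t\theta\theta)$ component of the Codazzi equation gives $K_{tr}=0$. Hence $K^\mu{}_\nu={\rm diag}(k_t,k_r,k_\theta,k_\theta)$, and the remaining components are $(rk_\theta)'=k_r$ and $(Nk_t)'=N'k_r$. In terms of
\begin{equation}
\psi=rk_\theta,\qquad \chi=Nk_t,
\end{equation}
they read
\begin{equation}\label{codazzi}
k_r=\psi',\qquad \chi'=N'\psi'.
\end{equation}
The function $\psi$ is free. The choice $k_r=\alpha$ of \cite{HRS,HS} corresponds to
\begin{equation}\label{family}
\psi=\alpha r+\beta,\qquad \chi=\alpha N-c.
\end{equation}
In general we have
\begin{equation}
Q^t{}_t=-k_\theta^2-2k_\theta k_r,\quad
Q^r{}_r=-k_\theta^2-2k_\theta k_t,\quad
Q^\theta{}_\theta=-k_tk_r-k_tk_\theta-k_rk_\theta .
\end{equation}

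Let us define the mass function $m$ and the quantity $w$, which is proportional to the mean density, by
\begin{equation}\label{mass}
m(r)=\frac\kappa2\int_0^r\rho\,\tilde r^2d\tilde r,\qquad w=\frac{m}{r^3},\qquad\mbox{so that}\qquad \kappa\rho=6w+2rw'.
\end{equation}
The $tt$ equation is $[r(1-f)]'=\kappa\rho r^2+(r\psi^2)'$. We integrate it from the centre, substitute the result in the $rr$ equation, and substitute both in the $\theta\theta$ equation. This gives
\begin{align}
f&=1-\frac{2m}{r}-\psi^2,\label{tt}\\
fN'+\psi\chi&=Nr\left(w+\tfrac12\kappa p\right),\label{rr}\\
\sqrt f\left(\sqrt f\,N'\right)'+\chi\psi'&=N\left[\tfrac12\kappa(\rho+p)-2w\right].\label{thth}
\end{align}
Conservation of $\tau_{\mu\nu}$ reads
\begin{equation}\label{cons}
p'=-(\rho+p)\frac{N'}{N}.
\end{equation}
By the Bianchi identity, (\ref{thth}) follows from (\ref{codazzi}), (\ref{tt}), (\ref{rr}) and (\ref{cons}).

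By a \emph{star} we shall mean a solution on $0<r\le R$ with $N>0$, $f>0$ and $p(R)=0$, and we write $GM=m(R)$. We allow $\rho$ and $k_r$ to be piecewise continuous, while $N$, $p$, $\psi$ and $\chi$ are continuous. Then $N'$ is continuous by (\ref{rr}). Near the centre we only require that $\rho$, $\psi$ and $N'/N$ be bounded. This covers regular centres, and also the conical centres which occur in (\ref{family}) when $\beta\neq0$.

At the surface we impose the Darmois--Israel conditions \cite{Israel}, together with the absence of a delta function in the Codazzi equation. If $n_\mu$ is the normal to the surface and brackets denote jumps, the latter condition is $n_\gamma[K_{\mu\nu}]=n_\nu[K_{\mu\gamma}]$, that is,
\begin{equation}\label{match}
[K_{\mu\nu}]\,\xi^\nu=0\quad\mbox{for every $\xi^\nu$ tangent to the surface.}
\end{equation}
For a static star, $k_t$ and $k_\theta$ are therefore continuous, and so is $Q^r{}_r$. This is why $p(R)=0$. Outside the star $f=1-2GM/r-\psi^2$, so that $M$ is the mass parameter of the exterior. In particular (\ref{family}) with $c=0$ gives the rotation-curve exterior of \cite{HRS},
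\begin{equation}\label{ext}
N^2=f=1-\frac{2GM}{r}-(\alpha r+\beta)^2 .
\end{equation}

Every star has a vacuum exterior. To see this, let $\psi$ pass monotonically from $\psi(R)$ to zero on $[R,R+\delta]$ and vanish beyond, so that $f\ge f(R)$. Equations (\ref{codazzi}) and (\ref{rr}) form a linear system for $(N,\chi)$, whose coefficients have integrals over $[R,R+\delta]$ that stay bounded as $\delta\to0$. By Gronwall's inequality $N$ and $\chi$ are uniformly bounded on this interval, and (\ref{rr}) gives $N=N(R)+O(\delta)$, which is positive for small $\delta$. For $r>R+\delta$ the metric is that of Schwarzschild.

\section{The general solution with uniform density}\label{uniform}

Let $\rho>0$ be constant and put
\begin{equation}
\frac1{\ell^2}=\frac{\kappa\rho}{3}=2w,\qquad h=\sqrt{1-\frac{2m}{r}}=\sqrt{1-\frac{r^2}{\ell^2}} .
\end{equation}
Equation (\ref{cons}) integrates to $\kappa(\rho+p)N=2C_1/\ell^2$, with $C_1$ a constant. Because of (\ref{tt}) there is an angle $\omega(r)$, with $|\omega|<\pi/2$, such that
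\begin{equation}\label{omega}
\sqrt f=h\cos\omega,\qquad \psi=h\sin\omega .
\end{equation}
We rotate the pair $(\sqrt fN',\chi)$ through this angle and write
\begin{equation}\label{rot}
\sqrt f\,N'=X\cos\omega-Y\sin\omega,\qquad \chi=X\sin\omega+Y\cos\omega .
\end{equation}
With $P=(C_1-N)/h$, equation (\ref{rr}) becomes $X=rP/\ell^2$. Differentiating $N=C_1-hP$ gives $hN'=X-h^2P'$, whereas (\ref{rot}) gives $hN'=X-Y\tan\omega$. It follows that
\begin{equation}\label{Peq}
h^2P'=Y\tan\omega .
\end{equation}
In the Codazzi equation $\chi'=N'\psi'$ the terms containing $\omega'$ cancel, and what remains is $Y'=(N'h'-X')\tan\omega$. Since $h'=-r/(\ell^2h)$, one finds $N'h'-X'=-P/(\ell^2h^2)$, so that
\begin{equation}\label{Yeq}
\ell^2h^2Y'=-P\tan\omega .
\end{equation}
Equations (\ref{Peq}) and (\ref{Yeq}) describe a rotation of the vector $(P,\ell Y)$. Their general solution is
\begin{equation}\label{PY}
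P=C_2\cos\phi,\qquad \ell Y=C_2\sin\phi,\qquad \tan\omega=-\ell h^2\phi',
\end{equation}
where $C_2\ge0$ is a constant. We may now regard $\phi(r)$ as the free function in place of $\psi$. The result is
\begin{equation}\label{general}
ds^2=-\left(C_1-C_2h\cos\phi\right)^2dt^2+\left(\frac1{h^2}+\ell^2h^2\phi'^2\right)dr^2+r^2d\Omega^2,
\end{equation}
with pressure and extrinsic curvature given by
\begin{equation}\label{generalK}
p=\rho\left(\frac{2C_1}{3N}-1\right),\quad \psi=h\sin\omega,\quad
\chi=\frac{C_2}{\ell}\left(\frac r\ell\cos\phi\sin\omega+\sin\phi\cos\omega\right).
\end{equation}
All the steps are reversible. Thus (\ref{general}) and (\ref{generalK}) solve the field equations for any twice differentiable $\phi$, as long as $N=C_1-C_2h\cos\phi$ is positive, and every uniform-density solution has this form. The choice $\phi=0$ is the Schwarzschild interior. The solutions of \cite{HS}, and their extension to $c\ne0$, correspond to $h\sin\omega=\alpha r+\beta$. The centre is regular whenever $\phi$ is a smooth function of $r^2$.

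We normalize $t$ so that $N(R)=1$, and use a subscript $R$ for surface values. The condition $p(R)=0$ then gives
\begin{equation}\label{norm}
C_1=\frac32,\qquad C_2h_R\cos\phi_R=\frac12,\qquad p=\rho\left(\frac1N-1\right).
\end{equation}

Two families will be needed below. The first consists of static balls of dust. For any $n>0$, equations (\ref{codazzi}) and (\ref{tt})--(\ref{cons}) are solved by
\begin{equation}\label{dust}
N=1,\quad p=0,\quad k_t=\sqrt{nw},\quad k_r=k_\theta=\sqrt{\frac wn},\quad f=1-\left(2+\frac1n\right)wr^2 .
\end{equation}
The radius is restricted only by $f(R)>0$, so that $GM/R$ takes every value below $n/(2n+1)$.

The second family has positive pressure and an exact Schwarzschild exterior. Fix any $GM/R$ between $0$ and $1/2$, take $0<\delta<2h_R$, and define $\phi\ge0$ by
\begin{equation}\label{second}
h\cos\phi=h_R+F(h-h_R),\qquad F(y)=y\left(1+\frac{y^5}{\delta^5}\right)^{-1/5}.
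\end{equation}
For $y>0$ we have $0<F<\min(y,\delta)$ and $F'>0$. Hence $\phi$ is a smooth function of $r^2$ for $r<R$, and the centre is regular. From (\ref{norm}) we obtain
\begin{equation}\label{secondN}
C_2=\frac1{2h_R},\qquad N=1-\frac{F}{2h_R}>1-\frac{\delta}{2h_R}.
\end{equation}
The pressure is positive inside the star and decreases outward. Near the surface, $y-F(y)$ is $y^6$ times a positive analytic function, so that $\phi$ is smooth there and vanishes to third order. Consequently $\psi$, $\psi'$ and $\chi$ vanish at $r=R$, and the star joins the Schwarzschild solution with $K_{\mu\nu}=0$. We see that the model admits regular stars arbitrarily close to their horizon. Any bound below $1/2$ must therefore involve the extrinsic curvature.

\section{Upper bound to the mass}\label{bound}

We now let the density vary. Multiplying (\ref{thth}) by $2N'$ and using $\chi'=N'\psi'$, we obtain
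\begin{equation}\label{law}
\left(fN'^2+\chi^2\right)'=NN'\left[\kappa(\rho+p)-4w\right].
\end{equation}
The free function $k_r$ has dropped out. In general relativity $fN'^2=|\nabla N|^2$ is the quantity that is compared with a reference model in the uniqueness theory of static stars \cite{LM}. Equation (\ref{law}) shows that on the brane it should be completed by $\chi^2$. We set
\begin{equation}\label{Phi}
\Phi=N^2(4w+\kappa p)-fN'^2-\chi^2 .
\end{equation}
Equations (\ref{cons}), (\ref{law}) and (\ref{mass}) give
\begin{equation}\label{dPhi}
\Phi'=4w'N^2+(12w-2\kappa\rho)NN'=4w'N(N-rN').
\end{equation}

It is convenient to use the dimensionless variables
\begin{equation}
x=\frac mr,\quad h=\sqrt{1-2x},\quad u=\sqrt f,\quad s=\frac{rN'}{N},\quad v=us,\quad \sigma=rk_t,
\end{equation}
in which (\ref{tt}) and (\ref{rr}) become
\begin{equation}\label{alg}
u^2+\psi^2=h^2,\qquad uv+\psi\sigma=x+\tfrac12\kappa pr^2 .
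\end{equation}
Note that $s\to0$ at the centre, and that $s=1$ is the condition for a photon sphere. Let
\begin{equation}
A=u-v=u(1-s),\qquad B=\psi-\sigma=r(k_\theta-k_t).
\end{equation}
From (\ref{alg}) we have
\begin{equation}\label{proj}
uA+\psi B=1-3x-\tfrac12\kappa pr^2,\qquad 1-A^2-B^2=\frac{r^2\Phi}{N^2},
\end{equation}
and (\ref{dPhi}) takes the form
\begin{equation}\label{mono}
\left[\frac{N^2}{r^2}\left(A^2+B^2-1\right)\right]'=4w'N^2(s-1).
\end{equation}

Suppose now that the mean density does not increase outward, $w'\le0$, and that for some constant $b\ge1$
\begin{equation}\label{hyp}
r\,|k_\theta-k_t|\le b
\end{equation}
throughout the star. We claim that
\begin{equation}\label{disc}
A^2+B^2\le b^2\quad\mbox{at every radius where } s\ge1 .
\end{equation}
If $s=1$, then $A=0$ and this is just (\ref{hyp}). If $s(r_0)>1$, let $r_1$ be the largest radius below $r_0$ at which $s=1$. It exists because $s$ is continuous and tends to zero at the centre. On $(r_1,r_0]$ the right-hand side of (\ref{mono}) is non-positive, and $N/r$ increases. Since $A(r_1)=0$, we find
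\begin{equation}
\left(A^2+B^2-1\right)(r_0)\le\left[B(r_1)^2-1\right]\frac{(N/r)^2(r_1)}{(N/r)^2(r_0)}\le b^2-1,
\end{equation}
which proves (\ref{disc}).

Where $s\ge1$, the Cauchy--Schwarz inequality and (\ref{disc}) give $-(uA+\psi B)\le hb$. Where $s<1$ we have $A>0$, and so $-(uA+\psi B)<|\psi||B|\le hb$. By (\ref{proj}), the inequality $3x-1+\frac12\kappa pr^2\le bh$ thus holds at every radius. At the surface it reads $3GM/R-1\le b\sqrt{1-2GM/R}$. The left side increases with $M$ and the right side decreases, so we arrive at our main result. \emph{Every star with non-increasing mean density which satisfies (\ref{hyp}) with $b\ge1$ obeys}
\begin{equation}\label{main}
\frac{GM}{R}\le\frac19\left(3-b^2+b\sqrt{b^2+3}\right).
\end{equation}

The right-hand side equals $4/9$ at $b=1$ and tends to $1/2$ as $b\to\infty$. In particular, the extrinsic curvature cannot raise Buchdahl's limit by any amount unless $|k_\theta-k_t|$ exceeds $1/r$ somewhere in the star. The proof shows that this would have to happen on a photon sphere or at the surface. No equation of state and no sign of the pressure has been assumed, and $k_r$ is unrestricted. The effective mean density $w+k_\theta^2/2$ need not be monotone, and the effective anisotropy $Q^\theta{}_\theta-Q^r{}_r=(k_\theta+k_t)(k_\theta-k_r)$ may have either sign. The result therefore does not follow from the bounds of \cite{BHL}. For $\lambda\neq0$ the same proof gives $3GM/R-1\le b\sqrt{1-2GM/R-\lambda R^2/3}$.

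The bound (\ref{main}) cannot be improved for any $b\ge1$. For the solution (\ref{general}), equations (\ref{rot}), (\ref{PY}) and (\ref{Phi}) give
\begin{equation}\label{Phiconst}
\Phi=\frac{2C_1N-N^2}{\ell^2}-X^2-Y^2=\frac{C_1^2-C_2^2}{\ell^2}.
\end{equation}
For the family (\ref{second}) it follows from (\ref{proj}) that
\begin{equation}
B^2\le A^2+B^2=1+\frac{r^2}{4\ell^2N^2}\left(\frac1{h_R^2}-9\right).
\end{equation}
If $x_R=GM/R\le4/9$, then $h_R\ge1/3$ and $|B|\le1$. If $x_R>4/9$, we use $r^2/\ell^2\le2x_R$ and (\ref{secondN}) to get
\begin{equation}
\limsup_{\delta\to0}\;\sup_r B^2\le1+\frac{x_R}{2}\left(\frac1{1-2x_R}-9\right)=\frac{(3x_R-1)^2}{1-2x_R}.
\end{equation}
Hence every positive value of $GM/R$ below the right-hand side of (\ref{main}) is realized by a regular star which satisfies (\ref{hyp}), has positive decreasing pressure, and has an exact Schwarzschild exterior.

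When $b=1$ more can be said if the curvatures at the surface are known. By (\ref{match}), the numbers $\psi_R=Rk_\theta(R)$ and $B_R=R[k_\theta(R)-k_t(R)]$ are fixed by the exterior solution. According to (\ref{disc}), at the surface either $A>0$ or $A^2+B^2\le1$. In both cases $-A_R\le\sqrt{1-B_R^2}$, which by (\ref{proj}) means
\begin{equation}\label{surf}
3x_R-1+\psi_RB_R\le u_R\sqrt{1-B_R^2}.
\end{equation}
Substituting $2x_R=1-\psi_R^2-u_R^2$ and completing squares, we find
\begin{equation}\label{circle}
\left(3u_R+\sqrt{1-B_R^2}\right)^2+\left(3\psi_R-B_R\right)^2\ge4 .
\end{equation}
If $3\psi_R^2-2\psi_RB_R\ge1$, this holds for all $u_R>0$. Otherwise it is the positive lower bound $3u_R\ge\sqrt{4-(3\psi_R-B_R)^2}-\sqrt{1-B_R^2}$. \emph{A star with non-increasing mean density, with $r|k_\theta-k_t|\le1$, and with $3\psi_R^2-2\psi_RB_R<1$ therefore obeys}
\begin{equation}\label{refined}
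\frac{GM}{R}\le x_*\equiv\frac19\left\{2+B_R^2-3\psi_RB_R+\sqrt{\left(1-B_R^2\right)\left[4-(3\psi_R-B_R)^2\right]}\right\}.
\end{equation}
For small curvatures, $x_*=\frac49-\frac1{36}R^2[4k_\theta(R)-k_t(R)]^2$ up to terms of fourth order.

For the family (\ref{family}) we have $B=\beta+cr/N$. The exterior (\ref{ext}) thus has $B_R=\beta$, and when $(\alpha R+\beta)(3\alpha R+\beta)<1$ the bound becomes
\begin{equation}\label{rotcurve}
\frac{GM}{R}\le\frac19\left\{2-2\beta^2-3\alpha\beta R+\sqrt{\left(1-\beta^2\right)\left[4-(3\alpha R+2\beta)^2\right]}\right\}.
\end{equation}
If the interior also has the form (\ref{family}) with $c=0$, as in \cite{HS}, then $B\equiv\beta$. Positivity of $f$ near the centre forces $|\beta|\le1$, and so the condition on the extrinsic curvature is automatic. Setting $\beta=0$ in (\ref{rotcurve}) recovers the limit (\ref{old}).

Let us show that (\ref{refined}) is also optimal, for all surface values with $|B_R|<1$ and $3\psi_R^2-2\psi_RB_R<1$. These conditions imply $|\psi_R|<1$, and equality in (\ref{surf}) then shows that $x_*>0$. Choose $x_R$ slightly below $x_*$, and define $u_R$ and $A_R$ by (\ref{alg}) and (\ref{proj}) with $p=0$. Then $-\sqrt{1-B_R^2}<A_R<0$, so that $\Phi(R)>0$ and $N'(R)>0$. Through (\ref{omega}), (\ref{rot}), (\ref{PY}) and (\ref{norm}), these data fix the constants $C_2$, $\phi_R$ and $\phi'(R)$ of a uniform-density solution, with $\cos\phi_R>0$. We continue $\phi$ inward by setting $\phi'=\phi'(R)g(r)$, where $g$ is smooth, vanishes for $r\le R-\delta$, and increases to $1$ at $r=R$. The centre is then regular. By (\ref{Phiconst}) we have $C_2<C_1$, which gives $N>0$, and $\Phi>0$, which gives $|B|<1$ everywhere. Finally,
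\begin{equation}
N'=C_2\left(-h'\cos\phi+h\phi'\sin\phi\right).
\end{equation}
In the layer $R-\delta\le r\le R$ this differs by $O(\delta)$ from a convex combination of the positive numbers $N'(R)$ and $-C_2h'(R)\cos\phi_R$. Below the layer only the first term is present. For small $\delta$ we thus have $N'>0$ for all $r>0$, and the pressure is positive and decreasing. In particular, (\ref{rotcurve}) is approached by stars with a regular centre, whereas the interiors of \cite{HS} with $\beta\ne0$ have $f(0)=1-\beta^2$ and are singular there.

\section{Stars with an arbitrary density profile}

Equation (\ref{law}) also gives a bound when the density is not monotone. We now assume only that $\rho\ge0$, so that $h\le1$ and $u\le1$. Consider
\begin{equation}\label{J}
J=(u+v)^2+(\psi+\sigma)^2=1+r^2\left(\kappa p+\frac{fN'^2+\chi^2}{N^2}\right),
\end{equation}
where the second form follows from (\ref{alg}). When $K_{\mu\nu}=0$, this reduces, up to a constant factor, to the quantity used to prove Bondi's bound \cite{Bondi,KS}. If we differentiate (\ref{J}) using (\ref{cons}) and (\ref{law}), the terms in $\rho+p$ cancel and we obtain
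\begin{equation}\label{dJ}
rJ'=2(J-1)-2s\left(v^2+\sigma^2+2x\right).
\end{equation}
Suppose that for some constant $d\ge3$
\begin{equation}\label{hyp2}
r\,|k_\theta+k_t|\le d\sqrt{1-f}
\end{equation}
throughout the star. Since $1-f\ge r^2k_\theta^2$, this holds with $d=3$ whenever $|k_t|\le2|k_\theta|$, and in particular for $\beta=c=0$. We shall estimate
\begin{equation}
Z=u(u+v)+\psi(\psi+\sigma)=1-x+\tfrac12\kappa pr^2 .
\end{equation}

At a radius where $s\le2$ we have $u+v\le3u\le du$, and the Cauchy--Schwarz inequality gives
\begin{equation}
Z\le d\left(u^2+|\psi|\sqrt{1-u^2}\right)\le dh .
\end{equation}
At a radius $r_0$ where $s>2$, let $r_1$ be the largest radius below $r_0$ at which $s=2$. By (\ref{hyp2}), $J(r_1)\le9u^2+d^2(1-u^2)\le d^2$. At any point of $(r_1,r_0]$ where $J\ge9$, the triangle inequality gives $\sqrt{v^2+\sigma^2}\ge\sqrt J-h>0$, and hence
\begin{equation}
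v^2+\sigma^2+2x\ge J-2h\sqrt J+1\ge\left(\sqrt J-1\right)^2 .
\end{equation}
At such a point (\ref{dJ}) implies
\begin{equation}
rJ'\le2\left(\sqrt J-1\right)\left(3-\sqrt J\right)\le0 .
\end{equation}
Thus $J$ cannot rise above $d^2$ on $[r_1,r_0]$, and $Z\le h\sqrt J\le dh$ at $r_0$ as well.

At the surface we conclude that $1-GM/R\le d\sqrt{1-2GM/R}$. \emph{Every star with $\rho\ge0$ which satisfies (\ref{hyp2}) with $d\ge3$ therefore obeys}
\begin{equation}\label{bondi}
\frac{GM}{R}\le d\sqrt{d^2-1}-\left(d^2-1\right).
\end{equation}
For $d=3$ this is Bondi's value $6\sqrt2-8$. The bound is optimal for every $d\ge3$. Indeed, the dust balls (\ref{dust}) satisfy (\ref{hyp2}) with equality for $d=(n+1)/\sqrt{2n+1}$, which takes every value $d\ge3$. As $GM/R\to n/(2n+1)$, the ratio $(1-GM/R)/\sqrt{1-2GM/R}$ tends to this same number.

\section{Gravitational collapse and static exteriors}

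We finally consider a homogeneous cloud of dust with metric
\begin{equation}
ds^2=-d\tau^2+a(\tau)^2\left[d\eta^2+S(\eta)^2d\Omega^2\right],
\end{equation}
where $S=\sin\eta$, $\eta$ or $\sinh\eta$ for spatial curvature $\epsilon=1$, $0$ or $-1$. A homogeneous and isotropic extrinsic curvature has a temporal eigenvalue $k_\tau(\tau)$ and a triple spatial eigenvalue $k(\tau)$. For $\dot a\neq0$ the equations (\ref{field}) reduce to
\begin{equation}\label{frw}
k_\tau=\frac{d(ak)}{da},\qquad \frac{\dot a^2+\epsilon}{a^2}=\frac{\kappa\rho}{3}+k^2,\qquad \rho\propto a^{-3},
\end{equation}
and the function $k(a)$ is free. The surface $\eta=\eta_0$ has radius $R(\tau)=aS(\eta_0)$. With $E=S'(\eta_0)$, which we take to be positive, and $GM=\kappa\rho R^3/6$, it obeys
\begin{equation}\label{motion}
\dot R^2=E^2-\left(1-\frac{2GM}{R}-R^2k^2\right).
\end{equation}
We work on a time interval during which $\dot R<0$ and the expression in parentheses is positive, so that the surface is not trapped. We assume that $K_{\mu\nu}$ is continuous on each side of the surface.

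Suppose that the exterior is a static vacuum solution of the form considered in section 2, with $m=m_0$ constant, and that the surface is at $t=T(\tau)$, $r=R(\tau)$. The angular component of its second fundamental form is continuous if and only if the normal derivative of $r$ is, that is, if $\sqrt f\,N\dot T=E$. The $\tau\tau$ component vanishes on the inside. The radial world lines of the surface are therefore geodesics of the exterior, and $N^2\dot T$ is constant. As in \cite{BGM,HS}, it follows that $N/\sqrt f$ is constant on the range of $r$ swept out by the surface. On the other hand, (\ref{tt}) and (\ref{rr}) give in vacuum
\begin{equation}
fN'-\tfrac12Nf'=\psi\left(N\psi'-\chi\right),
\end{equation}
so that $\psi(N\psi'-\chi)=0$. On an interval where $\psi\neq0$ we have $\chi=N\psi'$, and the Codazzi equation (\ref{codazzi}) then gives $\psi''=0$. If such an interval ends at a zero of $\psi$ inside the swept range, the slope there is non-zero. Since $\psi'$ is continuous, the same linear function continues on the other side. Hence $\psi=\alpha r+\beta$ on the whole swept range, the case $\psi\equiv0$ being $\alpha=\beta=0$. Condition (\ref{match}) now requires
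\begin{equation}\label{crit}
k=\alpha+\frac{\beta}{R}.
\end{equation}
The normalization $N^2\dot T^2-\dot R^2/f=1$ gives $\dot R^2=E^2-f(R)$, and comparison with (\ref{motion}) shows that $m_0=GM$. After a rescaling of $t$, the exterior metric is (\ref{ext}).

Conversely, suppose that (\ref{crit}) holds. Take the exterior (\ref{ext}), with $\psi=\alpha r+\beta$ and $\chi=\alpha N$, and define $T$ by $f\dot T=E$. By (\ref{motion}) the curve $(T,R)$ has unit speed. Its energy is constant and $\dot R\ne0$, so it is a geodesic, and the normal derivative of $r$ equals $E$. The Darmois--Israel conditions are thus satisfied. The angular eigenvalues of $K^\mu{}_\nu$ agree by (\ref{crit}). Moreover $k_\tau=\alpha$ inside, by (\ref{frw}), and $k_t=k_r=\alpha$ outside. The velocity of the surface is therefore an eigenvector with eigenvalue $\alpha$ on both sides, and (\ref{match}) holds.

We conclude that \emph{the cloud has a static exterior if and only if its extrinsic curvature has the form (\ref{crit}), and the exterior metric in the swept region is then (\ref{ext})}. For the power law $k^2\propto a^{-3\gamma}$ considered in \cite{HS}, with $k\neq0$, the allowed exponents are $\gamma=0$ and $\gamma=2/3$. The conclusion $\beta=0$ reached there is due to the choice $\gamma=0$. In general $\beta$ is free, and the rotation-curve metric is itself the exterior of a collapsing cloud with a regular centre.

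\section{Conclusions}

We have studied spherical stars in the brane-world model without mirror symmetry or junction conditions, with no ansatz for the extrinsic curvature. The uniform-density solutions are given by (\ref{general}), and they include regular stars of any compactness below $1/2$ with a Schwarzschild exterior. For non-increasing mean density, the largest possible compactness is the function (\ref{main}) of a single number, the bound $b$ on $r|k_\theta-k_t|$. It stays at Buchdahl's value up to $b=1$ and grows beyond it. For $b=1$ the surface curvatures give the finer limit (\ref{refined}), which extends the bound of \cite{HS} to non-uniform stars and to the rotation-curve exterior. For arbitrary non-negative density the optimal bound is (\ref{bondi}). We have also shown that homogeneous collapse has a static exterior precisely when (\ref{crit}) holds.

The field equations (\ref{field}) leave one function of $r$ undetermined. Our bounds hold whatever further condition is used to fix it, although they need not remain optimal within such a restricted class. We have not examined the stability of the stars that approach them.

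\end{document}
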